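# How Far Superactivation Goes: Maximal Quantum Communication through Channels with Zero Private Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two channels that cannot carry quantum information may do so when used together. This paper shows that such superactivation can be maximal, even when both channels have exactly zero private capacity. We construct a channel whose output consists of $k$ qubits and classical data, and an antidegradable partner, such that one joint use delivers all $k$ qubits with arbitrarily small error. In terms of the input dimension $D$, the joint quantum capacity reaches $(\frac13-o(1))\log D$. This exceeds the value $\frac14\log D$ that Smith and Smolin suspected to be the largest possible nonadditivity of the quantum and private capacities. The same channel raises every erasure channel, asymptotically, to the highest rate that a zero-capacity partner allows. Finally, the error cannot be removed: no product of PPT channels and zero-private-capacity channels transmits a qubit exactly.

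## I. Introduction

A classical channel with zero capacity is useless in every context. A quantum channel with zero capacity need not be. The survey of Koudia, Cacciapuoti, Simonov and Caleffi [1] presents two ways in which Alice and Bob can put such channels to work.

The first is *superactivation* [2]. A channel with positive partial transpose (PPT) is used in parallel with a 50% erasure channel, and a small fraction of a qubit gets through. This protocol needs the PPT channel to have positive private capacity. The second is *causal activation*, where two channels in a superposition of orders can transmit a full qubit without error [3].

Several of the open problems in [1] have since been solved. New families of zero-capacity channels have been found [4], [5], and the private capacity has itself been superactivated [6], [7]. The rates in [6], [7] are below one hundredth of a bit.

It remains to understand how large superactivation can be. Grouping many uses into one multiplies any rate, so the rate must be compared with the size of the channels. Let $D$ be the larger of the two input dimensions. Smith and Smolin [8] reached $\frac14\log D$ with a channel whose capacities are bounded but not known to vanish, and they suspected this value to be optimal. The Smith–Yard rate cannot exceed it either. That rate is half the private capacity of a zero-capacity channel, and such a private capacity is at most $\frac12\log D$ [9].

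| Construction | Individual capacities | Joint rate |
|---|---|---|
| Smith–Yard [2] | both $Q=0$, one has $P>0$ | about $0.01$ qubits, $D=4$ (quoted as $0.1$ in [1]) |
| Smith–Smolin [8] | one $P=0$, one $P\le2$ | $\frac14\log D$ qubits |
| Leung *et al.* [9] | one $P=0$, one $Q\le1$ | $\frac14\log D$ qubits |
| Zhu–Wang [6] | both $P=0$ | $1.9\times10^{-4}$ private bits, $D=4$ |
| Uthirakalyani *et al.* [7] | both $P=0$ | $3.4\times10^{-3}$ private bits, $D=4$ |
| **This paper** | **both $P=0$** | **$(\frac13-o(1))\log D$ qubits** |

*Table I. Nonadditivity of the quantum capacity $Q$ and the private capacity $P$.*

### A. Outline and Contribution

We give an explicit family of channels with zero private capacity that:

- delivers its entire quantum output, with arbitrarily small error, in a single use together with an antidegradable partner;
- attains the rate $(\frac13-o(1))\log D$, which refutes the suspicion of [8] for both capacities;
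- activates the erasure channel up to its potential capacity, to leading order, for every erasure probability.

We also prove that an exactly error-free version is impossible for PPT channels and channels with zero private capacity.

Section II collects the preliminaries. Section III describes the channels and states the results. Section IV proves that the individual capacities vanish, and Section V evaluates the joint capacities. Section VI treats error-free transmission. Section VII concludes, and the appendices contain two standard tools.

## II. Preliminaries

### A. Capacities of Quantum Channels

All systems are finite dimensional. Logarithms are in base two, and $h$ is the binary entropy. For a channel $\mathcal N$ from $A$ to $B$, we write $\mathcal N^\dagger$ for its adjoint and $\mathcal N^c$ for its complementary channel. The latter leads to the environment $E$, held by Eve.

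Let $I_c$ be the coherent information and $\chi$ the Holevo information. The coding theorems [10], [11] give

$$Q(\mathcal N)=\sup_n\frac1n\max_\rho I_c(\rho,\mathcal N^{\otimes n}),$$

$$P(\mathcal N)=\sup_n\frac1n\sup_{\{p_x,\rho_x\}}\Big[\chi(\{p_x,\rho_x\},\mathcal N^{\otimes n})-\chi(\{p_x,\rho_x\},(\mathcal N^c)^{\otimes n})\Big],\tag{1}$$

and $Q\le P$.

A channel is *antidegradable* if Eve can simulate Bob's output, and then $P=0$. It is *PPT* if its Choi operator has positive partial transpose, and then $Q=0$. The erasure channel with input dimension $s$ and erasure probability $p$ is denoted by $\mathcal E_{p,s}$. It is antidegradable for $p\ge\frac12$.

### B. Pauli and Clifford Operators

The Pauli operators on $q$ qubits are the Hermitian operators $W_a$, $a\in\mathbb F_2^{2q}$, with $W_0=I$. They satisfy $W_aW_b=\eta_{ab}W_bW_a$ with $\eta_{ab}=\pm1$. The symmetric matrix $\eta$ has orthogonal rows, so its operator norm is $2^q$.

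A Clifford unitary permutes the Pauli operators up to signs. A uniformly random one maps a fixed nonzero label to a uniformly random nonzero label.

A Pauli channel on $k$ qubits has coherent information $k-H$ at the maximally mixed input, where $H$ is the entropy of its error distribution.

### C. Bibliographic Notes

Hiding a correctable error behind a random basis revealed only to Bob is the idea of retro-correctable channels [12]. It underlies the nonadditivity results of [8], [9], [13], and our channel belongs to this line. Large gains from private states are studied in [14], large erasure probabilities in [15], and finite blocklengths in [16].

Our zero-capacity proof builds on three recent ideas:

- Zhu and Wang [4] let Eve estimate Bob's observables with no larger variance, instead of simulating his state (see also [17]).
- The channels of [6], [7] let Eve simulate Bob only up to a transposition, which leaves room for superactivation.
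- Wu [5] imposes the PPT condition on an auxiliary operator instead of the Choi operator.

Lemma 1 below combines a variance comparison with a transposition-like reversal of an auxiliary object. It applies to channels that are neither PPT nor covered by [4].

The upper bound that we saturate is due to Winter and Yang [18]. Zero-error capacities can be superactivated [19], but that result does not require the ordinary capacities to vanish. Leung and Matthews [20] raised the possibility that a PPT channel enables error-free quantum communication over a channel with $Q=0$.

## III. Maximal Superactivation

### A. The Two Channels

Fix integers $k\ge1$ and $m\ge k+5$, and set

$$K=2^k,\qquad s=2^m,\qquad \varepsilon=4\sqrt{K/s}<1 .$$

Fix also a linear map $e:\mathbb F_2^m\to\mathbb F_2^{2k}$ of rank $\min\{m,2k\}$.

The channel $\mathcal N_0$ takes a data register $A_0$ of $k$ qubits and two key registers $A_1,A_2$ of $m$ qubits each. Its input dimension is $D=Ks^2$. It acts as follows.

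1. It draws independent uniform Clifford unitaries $\theta=(U_0,U_1,U_2)$ and applies $U_j$ to $A_j$.
2. It measures $A_1$ and $A_2$ in the computational basis, with results $r_1,r_2\in\mathbb F_2^m$.
3. It applies $W_{e(r_1)}$ to $A_0$.
4. It outputs $A_0$ together with the classical values $\theta$ and $c=r_1+r_2$.

Let $d_B$ be the dimension of the whole output, including the classical registers. Our first channel is

$$\mathcal N(\rho)=(1-\varepsilon)\,\mathcal N_0(\rho)+\varepsilon\operatorname{Tr}(\rho)\frac{I}{d_B}.\tag{2}$$

The second channel $\mathcal M$ takes two registers $A_1',A_2'$ of $m$ qubits each. It draws $j\in\{1,2\}$ uniformly and outputs $j$ together with $A_j'$. Eve obtains $j$ and the other register, so $\mathcal M$ is antidegradable.

Informally, $\mathcal N$ scrambles the data with a key that Alice cannot control. Bob can recover this key from a purification of *either* key register, and $\mathcal M$ always delivers one of the two. The rocket channel of [8] has a single key register, whose purification is lost half of the time. It obtains $k/2$ qubits from $2k$ input qubits, whereas we obtain $k$ qubits from about $3k$.

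### B. Results

**Theorem 1.** *The channels above satisfy $P(\mathcal N)=P(\mathcal M)=0$. One use of $\mathcal N\otimes\mathcal M$ implements the $k$-qubit channel $\rho\mapsto(1-\varepsilon)\rho+\varepsilon I/K$, and*

$$Q(\mathcal N\otimes\mathcal M)\ge k-2\varepsilon k-h(\varepsilon).\tag{3}$$

*Conversely, every channel $\mathcal L$ with $Q(\mathcal L)=0$ satisfies $Q(\mathcal N\otimes\mathcal L)\le k$ and $Q(\mathcal L\otimes\mathcal M)\le m$.*

For fixed $k$, the joint capacity therefore tends to the largest possible value $k$ as $m$ grows. A slightly larger $m$ than $k$ already suffices.

**Corollary 1.** *Let $k\ge2$ and $m=k+4+2\lceil\log k\rceil$. Then*

$$P(\mathcal N\otimes\mathcal M)\ge Q(\mathcal N\otimes\mathcal M)\ge k-3=\tfrac13\log D-O(\log\log D).$$

*This rate exceeds $\frac14\log D$ for all $k\ge45$. It is within $3$ qubits of the best that any zero-capacity partner can achieve with $\mathcal N$, and within $O(\log m)$ qubits of the best achievable with $\mathcal M$.*

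The same channel $\mathcal N$ is also an asymptotically optimal partner for the erasure channel.

**Theorem 2.** *With $m$ as in Corollary 1, for every $p\in[0,1]$,*

$$Q(\mathcal N\otimes\mathcal E_{p,s})\ge(1-p)\log s-2\lceil\log k\rceil-7 .$$

*Conversely, $Q(\mathcal L\otimes\mathcal E_{p,s})\le(1-p)\log s$ whenever $Q(\mathcal L)=0$.*

For fixed $p\in[\frac12,1)$ and large $k$, this is superactivation of two zero-private-capacity channels at the optimal leading rate.

Finally, some error in Theorem 1 is unavoidable.

**Theorem 3.** *Suppose that each of finitely many channels is PPT or has zero private capacity. Then no number of uses of their tensor product transmits a qubit with zero error.*

## IV. A Class of Channels with Zero Private Capacity

The difficulty in Theorem 1 is to show that $P(\mathcal N)$ is exactly zero, for inputs entangled across any number of uses.

### A. The Criterion

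Let $A$ consist of $\ell$ multi-qubit registers of dimensions $d_j$. A Pauli label $a$ on $A$ has one component $a_j$ for each register. Its *support* is $\{j:a_j\ne0\}$, and we put

$$d(a)=\prod_{j:\,a_j\neq0}d_j .$$

Write $\tau=\operatorname{Tr}/d_B$ for the normalized trace on $B$.

**Lemma 1.** *Let $\mathcal N_0$ be a channel from $A$ to $B$, and put $Y_a=(d_B/d_A)\,\mathcal N_0(W_a)$. Assume that*

$$Y_0=I,\qquad \tau(Y_aY_b)=\mu_a^2\,\delta_{ab},\qquad \mu_a^2\,d(a)\le\kappa\ \ \text{for } a\ne0,\tag{4}$$

*where $\mu_a\ge0$. If $0<\varepsilon<1$ and $\varepsilon^2\ge2^\ell\kappa$, then the channel $\mathcal N$ defined by (2) has $P(\mathcal N)=0$.*

### B. Kernels

A *kernel* is a map $F$ that assigns to two operators $Y,Y'$ on $B$ an operator $F(Y,Y')$ on $A$. It is antilinear in $Y$, linear in $Y'$, and satisfies $F(Y,Y')^\dagger=F(Y',Y)$. We write $F\ge0$ if

$$\sum_{i,j}\langle v_i|F(Y^{(i)},Y^{(j)})|v_j\rangle\ge0$$

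for all finite families of operators $Y^{(i)}$ and vectors $v_i$.

Kernels are thus Hermitian forms on the tensor product of $A$ with the operator space of $B$, with the usual order and tensor product. In particular, $F\le G$ implies $F(Y,Y)\le G(Y,Y)$, and

$$0\le F\le G\ \Rightarrow\ F^{\otimes n}\le G^{\otimes n},\qquad \pm F\le G\ \Rightarrow\ \pm F^{\otimes n}\le G^{\otimes n}.\tag{5}$$

The second implication follows by induction from

$$2(G\otimes G'\pm F\otimes F')=(G+F)\otimes(G'\pm F')+(G-F)\otimes(G'\mp F').$$

The *reverse* of $F$ is the kernel

$$F^r(Y,Y')=F(Y'^\dagger,Y^\dagger).$$

Reversal commutes with tensor products. Like partial transposition, it does not preserve positivity.

### C. Proof of Lemma 1

We bound Eve's kernel by an auxiliary kernel whose reverse is bounded by Bob's.

**Step 1: coordinates.** For an operator $Y$ on $B$, put $y_a=\tau(Y_aY)/\mu_a$, with $y_a=0$ if $\mu_a=0$. Since $Y_a$ is Hermitian, $Y^\dagger$ has coordinates $\bar y_a$. Expanding in the Pauli basis gives

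$$\mathcal N_0^\dagger(Y)=\sum_a\mu_ay_aW_a .$$

For a real symmetric matrix $Z$ indexed by Pauli labels, define

$$F_Z(Y,Y')=\sum_{a,b}\bar y_aZ_{ab}\,y'_b\,W_aW_b .$$

If $Z\ge0$, then $F_Z\ge0$. Indeed, the defining sum equals $\sum_{a,b}Z_{ab}\langle w_a|w_b\rangle$ with $w_a=\sum_iy^{(i)}_aW_av_i$. Commuting $W_a$ past $W_b$ gives

$$F_Z^{\,r}=F_{Z\circ\eta},\tag{6}$$

where $\circ$ is the entrywise product.

Let $\delta$ be the unit vector at the label $0$. Put

$$\lambda=(1-\varepsilon)\mu+\varepsilon\delta,\qquad \lambda'=\lambda-\delta,\qquad I'=I-\delta\delta^T .$$

Since $\mu_0=1$, we have $\lambda_0=1$ and $\lambda'_0=0$.

**Step 2: Bob's kernel.** Define

$$\mathsf B(Y,Y')=\mathcal N^\dagger(Y^\dagger Y')=(1-\varepsilon)\,\mathcal N_0^\dagger(Y^\dagger Y')+\varepsilon\,\tau(Y^\dagger Y')\,I .$$

If $V$ is an isometric extension of $\mathcal N_0$, then

$$\mathcal N_0^\dagger(Y^\dagger Y')-F_{\mu\mu^T}(Y,Y')=V^\dagger Y^\dagger(I-VV^\dagger)Y'V,$$

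which is a positive kernel. By Bessel's inequality, the kernel $\tau(Y^\dagger Y')I$ dominates $F_I$. Moreover,

$$(1-\varepsilon)\mu\mu^T+\varepsilon\delta\delta^T-\lambda\lambda^T=\varepsilon(1-\varepsilon)(\mu-\delta)(\mu-\delta)^T\ge0 .$$

Together these give

$$\mathsf B\ge F_{\lambda\lambda^T+\varepsilon I'}.\tag{7}$$

**Step 3: Eve's kernel.** Choose an isometric extension of (2) in which Eve learns which branch occurred. In the second branch she holds the input intact. Hence she can simulate the erasure channel

$$\mathcal E(\rho)=\varepsilon\rho\oplus(1-\varepsilon)\operatorname{Tr}(\rho),$$

whose last summand is the erasure flag. On its output, define the estimator

$$\mathcal J(Y)=\Big(y_0I+\varepsilon^{-1}\sum_{a\ne0}\lambda_ay_aW_a\Big)\oplus y_0 .$$

The map $\mathcal J$ is linear, unital and preserves adjoints. The kernel $\mathsf E(Y,Y')=\mathcal E^\dagger(\mathcal J(Y)^\dagger\mathcal J(Y'))$ is positive. It equals $F_Z$ for

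$$Z=\varepsilon(\delta+\lambda'/\varepsilon)(\delta+\lambda'/\varepsilon)^T+(1-\varepsilon)\delta\delta^T=\lambda\lambda^T+(\varepsilon^{-1}-1)\lambda'\lambda'^T.\tag{8}$$

**Step 4: the auxiliary kernel.** On register $j$, separate the zero label from the others. The commutation matrix of this register is then

$$\eta_j=\begin{pmatrix}1&\mathbf 1^T\\ \mathbf 1&H_j\end{pmatrix},\qquad \|H_j\|\le d_j,$$

where $\mathbf 1$ is the all-ones vector. Define the block-diagonal matrices

$$G_j=\operatorname{diag}(2,\;2\,\mathbf 1\mathbf 1^T),\qquad R_j=\operatorname{diag}(2,\;\mathbf 1\mathbf 1^T+d_jI).$$

Let $O_j$ be the all-ones matrix on all the labels of register $j$. The matrices

$$\begin{pmatrix}1&\pm\mathbf 1^T\\ \pm\mathbf 1&\mathbf 1\mathbf 1^T\end{pmatrix}\qquad\text{and}\qquad d_jI\pm H_j$$

are positive semidefinite, so $0\le O_j\le G_j$ and $\pm\eta_j\le R_j$. Taking tensor products over the registers, as in (5), gives

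$$O\le G:=\bigotimes_jG_j,\qquad \pm\eta\le R:=\bigotimes_jR_j .\tag{9}$$

Put $\Lambda=\operatorname{diag}(\lambda')$ and

$$\alpha=(\lambda\lambda^T)\circ\eta+\Lambda(\varepsilon^{-1}G+R)\Lambda .$$

The row and column of $\eta$ at the label $0$ consist of ones. Hence

$$(\lambda\lambda^T)\circ\eta=\lambda\lambda^T-\lambda'\lambda'^T+\Lambda\eta\Lambda .$$

Using (9) and $\Lambda O\Lambda=\lambda'\lambda'^T$, we obtain $\alpha\ge\lambda\lambda^T+(\varepsilon^{-1}-1)\lambda'\lambda'^T$. By (8),

$$0\le\mathsf E\le F_\alpha .\tag{10}$$

For the reverse, write $\alpha\circ\eta=\lambda\lambda^T+\nu$, where

$$\nu=\Lambda(\varepsilon^{-1}G\circ\eta+R\circ\eta)\Lambda .$$

On each register,

$$G_j\circ\eta_j=\operatorname{diag}(2,2H_j),\qquad R_j\circ\eta_j=\operatorname{diag}(2,H_j+d_jI).$$

Thus $G\circ\eta$ and $R\circ\eta$ are block diagonal, with one block for each support. The block containing the label $a$ has norm at most $2^\ell d(a)$. On that block, (4) gives $\|\Lambda\|^2\le(1-\varepsilon)^2\kappa/d(a)$. Therefore

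$$\|\nu\|\le2^\ell\kappa\,(1+\varepsilon^{-1})(1-\varepsilon)^2\le\frac{2^\ell\kappa}{\varepsilon}\le\varepsilon .$$

Since $\nu$ vanishes on the label $0$, we have $\pm\nu\le\varepsilon I'$. By (6) and (7),

$$\pm F_\alpha^{\,r}\le\mathsf B .\tag{11}$$

**Step 5: many uses.** Let $Y$ be any operator on $n$ outputs. By (5), (10) and (11),

$$\mathsf E^{\otimes n}(Y,Y)\le F_\alpha^{\otimes n}(Y,Y)=(F_\alpha^{\,r})^{\otimes n}(Y^\dagger,Y^\dagger)\le\mathsf B^{\otimes n}(Y^\dagger,Y^\dagger).$$

With $\mathcal J_n=\mathcal J^{\otimes n}$, this reads

$$(\mathcal E^{\otimes n})^\dagger\big(\mathcal J_n(Y)^\dagger\mathcal J_n(Y)\big)\le(\mathcal N^{\otimes n})^\dagger(YY^\dagger).\tag{12}$$

Appendix A shows that (12) implies the relative-entropy inequality

$$S\big(\mathcal N^{\otimes n}(\rho)\,\|\,\mathcal N^{\otimes n}(\sigma)\big)\le S\big(\mathcal E^{\otimes n}(\rho)\,\|\,\mathcal E^{\otimes n}(\sigma)\big)\tag{13}$$

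whenever $\operatorname{supp}\rho\subseteq\operatorname{supp}\sigma$.

Apply (13) to the members of an ensemble and to their average. Bob's Holevo information is then at most that of $\mathcal E^{\otimes n}$, which is at most Eve's. By (1), $P(\mathcal N)=0$. ∎

### D. The Channel of Section III Satisfies the Criterion

**Proposition 1.** *The channel $\mathcal N_0$ of Section III satisfies (4) with $\ell=3$ and $\kappa=2K/s$. Consequently, $P(\mathcal N)=0$.*

*Proof.* Let $\mathcal K$ be the channel that performs operations 2–4 of Section III-A, without the output $\theta$. Define the linear map $\varphi:\mathbb F_2^{2k}\to\mathbb F_2^m$ by

$$W_{e(r)}W_{b_0}W_{e(r)}=(-1)^{r\cdot\varphi(b_0)}W_{b_0}.$$

It has the same rank as $e$, because the symplectic form is nondegenerate.

Consider a Pauli operator $W_b=W_{b_0}\otimes W_{b_1}\otimes W_{b_2}$. The measurements annihilate it unless $W_{b_1}$ and $W_{b_2}$ are diagonal. In that case write them as $\mathsf Z^{z_1}$ and $\mathsf Z^{z_2}$, where $\mathsf Z^z|r\rangle=(-1)^{z\cdot r}|r\rangle$. Then

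$$\mathcal K(W_b)=W_{b_0}\otimes\sum_{r_1,r_2}(-1)^{r_1\cdot(z_1+\varphi(b_0))+r_2\cdot z_2}\,|r_1+r_2\rangle\langle r_1+r_2| .$$

This equals $s\,W_{b_0}\otimes\mathsf Z^{z_2}$ if

$$z_1+z_2=\varphi(b_0),\tag{14}$$

and it vanishes otherwise. Let $\mathcal W$ be the set of labels of this diagonal form that satisfy (14). The operators $s^{-1}\mathcal K(W_b)$, $b\in\mathcal W$, are distinct Pauli operators, since $(b_0,z_2)$ determines $z_1$.

With $U_\theta=U_0\otimes U_1\otimes U_2$, we have

$$Y_a=\sum_\theta|\theta\rangle\langle\theta|\otimes s^{-1}\mathcal K(U_\theta W_aU_\theta^\dagger).$$

Each $\theta$ permutes the labels. Hence $Y_0=I$, the $Y_a$ are orthogonal, and $\mu_a^2$ is the probability that $\theta$ maps $a$ into $\mathcal W$. If $a$ has support $T$, then

$$\mu_a^2=\frac{n_T}{\prod_{j\in T}(d_j^2-1)},$$

where $n_T$ is the number of labels in $\mathcal W$ with support $T$. Equation (14) gives the following bounds.

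| Support $T$ | Upper bound on $n_T$ | $d(a)$ |
|---|---|---|
| $\{0\}$ | $\lvert\ker\varphi\rvert-1\le K^2/s$ | $K$ |
| $\{1\}$ or $\{2\}$ | $0$ | $s$ |
| $\{1,2\}$ | $s$ | $s^2$ |
| $\{0,1\}$ or $\{0,2\}$ | $K^2$ | $Ks$ |
| $\{0,1,2\}$ | $K^2s$ | $Ks^2$ |

In every row, $n_T/d(a)\le K/s$. Since $K\ge2$ and $s\ge64$,

$$\mu_a^2\,d(a)\le\frac Ks\prod_{j\in T}\frac{d_j^2}{d_j^2-1}\le\frac Ks\cdot\frac43\Big(\frac{s^2}{s^2-1}\Big)^2\le\frac{2K}s .$$

Finally, $2^3\kappa=16K/s=\varepsilon^2$, so Lemma 1 applies. ∎

## V. Superactivation of the Quantum Capacity

### A. Proof of Theorem 1

Proposition 1 and antidegradability give $P(\mathcal N)=P(\mathcal M)=0$.

Alice places her message in $A_0$. She prepares maximally entangled states on $A_1A_1'$ and on $A_2A_2'$.

Suppose first that the branch $\mathcal N_0$ occurs. The results $r_1,r_2$ are uniform and independent of the message, and $A_j'$ is left in the state $U_j^T|r_j\rangle$. Bob receives one register $A_j'$ and knows both $j$ and $U_j$. He undoes $U_j^T$ and measures, which gives $r_j$. From $r_j$ and $c$ he computes $r_1$. He then inverts $W_{e(r_1)}U_0$ and recovers the message exactly.

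In the other branch, Bob's data register is maximally mixed and independent of everything else. His correction leaves it so. The overall channel is therefore $\rho\mapsto(1-\varepsilon)\rho+\varepsilon I/K$.

This is a Pauli channel whose error distribution is a mixture of a point mass and the uniform distribution. Its entropy is at most $h(\varepsilon)+2\varepsilon k$, which proves (3).

For the converse, $\mathcal N$ has a Kraus representation with all ranks at most $K$. Indeed, in the first branch we may use one operator for each $(\theta,r_1,r_2)$, and in the second branch operators of rank one. Likewise, $\mathcal M$ has Kraus operators of rank $s$. Lemma 2(i) of Appendix B gives both upper bounds. ∎

### B. Proof of Corollary 1

Here $\varepsilon=2^{-\lceil\log k\rceil}\le1/k$, so $2\varepsilon k+h(\varepsilon)\le3$. The larger input has

$$\log D=3k+8+4\lceil\log k\rceil .$$

The inequality $k-3>\frac14\log D$ is equivalent to $k>20+4\lceil\log k\rceil$, which holds for $k\ge45$. The remaining statements follow from the converse in Theorem 1. ∎

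### C. Proof of Theorem 2

Alice entangles $A_1$ maximally with the input of the erasure channel. She prepares $A_2$ in the maximally mixed state.

If no erasure occurs, Bob learns $r_1$ and decodes as before. The coherent information is then at least $k-2\varepsilon k-h(\varepsilon)\ge k-3$.

If an erasure occurs, Bob discards $c$. For each $\theta$, the data undergo the known unitary $U_0$ followed by a Pauli channel. Its error is $e(r_1)$ with probability $1-\varepsilon$ and uniform otherwise, so it has entropy at most $m+2\varepsilon k+h(\varepsilon)$. The coherent information is then at least $k-m-3$.

Bob knows which case occurred, so the two values average:

$$Q(\mathcal N\otimes\mathcal E_{p,s})\ge k-pm-3=(1-p)m-2\lceil\log k\rceil-7 .$$

For the converse, the erasure channel has one Kraus operator of rank $s$, occurring with probability $1-p$. Its other Kraus operators have rank one. Lemma 2(i) applies. ∎

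## VI. Superactivation versus Causal Activation

The quantum switch can turn zero-capacity channels into an exactly noiseless qubit channel [3]. We now prove Theorem 3, which excludes this for parallel uses of the channels considered there.

### A. An Obstruction to Error-Free Transmission

For a channel with Kraus operators $L_i$, let

$$\mathcal G=\operatorname{span}\{L_i^\dagger L_j\}$$

be its noncommutative graph [21]. It is the range of the adjoint of the complementary channel. By the Knill–Laflamme conditions [22], a qubit can be sent without error if and only if some isometry $V:\mathbb C^2\to A$ satisfies $V^\dagger\mathcal GV\subseteq\mathbb CI$.

Call a channel *split* if there is an injective linear map $T:A\to F_1\otimes F_2$ such that

$$T^\dagger(Y\otimes I)T\in\mathcal G\quad\text{and}\quad T^\dagger(I\otimes Y')T\in\mathcal G\qquad\text{for all }Y,Y'.\tag{15}$$

The graph of a tensor product is the tensor product of the graphs. Hence products of split channels are split.

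A split channel admits no error-free qubit. Suppose that $V$ is a code. By (15) and injectivity, $TV$ is a nonzero multiple of an isometry. Its outputs on $F_1$ and on $F_2$ are both independent of the input. Since the output on $F_2$ is constant, the Knill–Laflamme conditions allow the qubit to be recovered from $F_1$. This is impossible, because the output on $F_1$ is constant too.

It remains to show that the two kinds of channels in Theorem 3 are split.

### B. Channels with Zero Private Capacity

Let $P(\mathcal L)=0$. Suppose that a Hermitian operator $\Delta$ has $\mathcal L^c(\Delta)=0$ but $\mathcal L(\Delta)\ne0$. Then $\Delta$ is traceless, and $I/d_A\pm t\Delta$ are states for small $t>0$. They give Eve the same output and Bob different outputs, which contradicts (1).

Thus $\ker\mathcal L^c\subseteq\ker\mathcal L$, so the range of $\mathcal L^\dagger$ lies in $\mathcal G$. An isometric extension of $\mathcal L$ then satisfies (15).

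### C. PPT Channels

Let $\mathcal L$ be PPT, and set

$$C=\sum_{b,b'}C_{bb'}\otimes|b\rangle\langle b'|,\qquad C_{bb'}=\mathcal L^\dagger(|b\rangle\langle b'|).$$

This is the complex conjugate of the Choi operator. Both $C$ and its partial transpose $C'=\sum_{b,b'} C_{b'b}\otimes|b\rangle\langle b'|$ are positive semidefinite.

Let $\Delta$ be any operator on $A$ with $\operatorname{Tr}(\Delta X)=0$ for all $X\in\mathcal G$. We write $\Delta$ also for $\Delta\otimes I$. The support of $C$ is spanned by the vectors $\sum_bL_i^\dagger|b\rangle\otimes|b\rangle$. The matrix elements of $\Delta$ between these vectors are $\operatorname{Tr}(\Delta L_j^\dagger L_i)=0$. Hence $C\Delta C=0$.

Expanding in blocks gives

$$\operatorname{Tr}(C'\Delta C'\Delta^\dagger)=\operatorname{Tr}(C\Delta C\Delta^\dagger)=0 .$$

The left side is the squared Hilbert–Schmidt norm of $C'^{1/2}\Delta C'^{1/2}$, so $C'\Delta C'=0$ as well. In blocks, the two identities read

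$$\sum_bC_{ub}\,\Delta\,C_{bv}=0,\qquad \sum_bC_{bu}\,\Delta\,C_{vb}=0\qquad\text{for all }u,v.\tag{16}$$

Take $F_1=B$ and $F_2=A\otimes B$, and define

$$T\psi=\sum_{b,b'}|b\rangle\otimes\big(C_{b'b}\,\psi\otimes|b'\rangle\big).$$

This map is injective, because $\sum_bC_{bb}=I$. For any operator $X$ on $A$,

$$T^\dagger\big(|u\rangle\langle v|\otimes I\big)T=\sum_bC_{ub}C_{bv},\qquad T^\dagger\big(I\otimes X\otimes|u\rangle\langle v|\big)T=\sum_bC_{bu}XC_{vb}.$$

By the second and the first identity of (16), respectively, each of these operators has zero trace against every such $\Delta$. Both therefore lie in $\mathcal G$. This proves (15) and completes the proof of Theorem 3. ∎

In particular, the error-free superactivation contemplated in [20] cannot occur when the assisted channel is antidegradable or, more generally, has zero private capacity.

## VII. Conclusions and Future Perspective

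### A. Discussion

Two channels with no private capacity can behave jointly as an almost noiseless channel. The rate attained is, up to lower-order terms, the largest allowed by the quantum output of either channel. In this sense superactivation comes arbitrarily close to perfect causal activation, while Theorem 3 shows that it does not reach it for these channels.

The order of the operators in (12) explains why the two capacities can vanish separately but not jointly. Eve's product $\mathcal J_n(Y)^\dagger\mathcal J_n(Y)$ is compared with Bob's reversed product $YY^\dagger$. The reversal is harmless when it is applied to all uses at once. It cannot be applied to only one half of an entangled system, and $\mathcal M$ supplies the other half.

For the parameters of Corollary 1 with $k\ge4$, the channel $\mathcal N$ lies outside the two families described in [1].

- It is not antidegradable, nor does it satisfy the criterion of [4]. Either property would give $Q(\mathcal N\otimes\mathcal M)=0$.
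- It is not PPT. If Bob could announce $U_1$, Alice could measure her purification of $A_1$ and tell him $r_1$. Its Choi state is therefore distillable with two-way classical communication.

### B. Open Problems

*1) The optimal constant.* Corollary 1 is optimal relative to the quantum outputs, but we have not determined the optimum relative to the input dimension. For a zero-capacity channel with an antidegradable partner, Lemma 2(ii) gives the upper bound $\frac12\log D$. The best constant for such pairs thus lies between $\frac13$ and $\frac12$.

*2) Error-free superactivation.* Theorem 3 does not cover all channels with $Q=0$. An error-free example would need a zero-capacity channel that is not split.

*3) Smaller channels.* The channel $\mathcal N$ has a large classical output. It is open how far this output can be reduced while the private capacity remains exactly zero.

## Appendix A: From Quadratic Bounds to Relative Entropy

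We use Kosaki's variational formula [23] and recall its finite-dimensional derivation. For states $\rho,\sigma$ and $t>0$, let

$$f_t(\rho,\sigma)=\min_x\Big\{\operatorname{Tr}\big[\rho\,(I-x)^\dagger(I-x)\big]+t^{-1}\operatorname{Tr}\big[\sigma\,xx^\dagger\big]\Big\}.$$

Let $\rho$ have eigenvalues $p_j$ and eigenvectors $\psi_j$, and let $\sigma$ have eigenvalues $q_i$ and eigenvectors $\phi_i$. Minimizing over each entry $\langle\phi_i|x|\psi_j\rangle$ separately gives

$$f_t(\rho,\sigma)=\sum_{i,j:\;p_jq_i>0}|\langle\phi_i|\psi_j\rangle|^2\frac{p_jq_i}{q_i+tp_j}.$$

For $p,q>0$,

$$\int_0^\infty\Big(\frac1{1+t}-\frac q{q+tp}\Big)\frac{dt}t=\ln\frac pq .$$

Hence, if $\operatorname{supp}\rho\subseteq\operatorname{supp}\sigma$,

$$S(\rho\|\sigma)=\frac1{\ln2}\int_0^\infty\Big(\frac1{1+t}-f_t(\rho,\sigma)\Big)\frac{dt}t .\tag{17}$$

Now assume (12). Given an operator $x$ on Bob's outputs, put $x'=\mathcal J_n(x)^\dagger$. Since $\mathcal J_n$ is unital and preserves adjoints, $I-x'=\mathcal J_n((I-x)^\dagger)$. Applying (12) to $Y=(I-x)^\dagger$ and to $Y=x$ gives

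$$(\mathcal E^{\otimes n})^\dagger\big((I-x')^\dagger(I-x')\big)\le(\mathcal N^{\otimes n})^\dagger\big((I-x)^\dagger(I-x)\big),$$

$$(\mathcal E^{\otimes n})^\dagger(x'x'^\dagger)\le(\mathcal N^{\otimes n})^\dagger(xx^\dagger).$$

Therefore $f_t(\mathcal E^{\otimes n}(\rho),\mathcal E^{\otimes n}(\sigma))\le f_t(\mathcal N^{\otimes n}(\rho),\mathcal N^{\otimes n}(\sigma))$ for every $t$. Equation (17) then yields (13).

## Appendix B: Upper Bounds

The following bounds are known in substance, (i) from [18] and (ii) from the theory of symmetric side channels [24]. We include short proofs.

**Lemma 2.** *Let $\mathcal L$ be a channel with input dimension $D$ and $Q(\mathcal L)=0$.*

*(i) If $\mathcal L'$ has Kraus operators $L_i$, then*

$$Q(\mathcal L\otimes\mathcal L')\le\max_\rho\sum_i\operatorname{Tr}(L_i\rho L_i^\dagger)\log\operatorname{rank}L_i .$$

*(ii) If $\mathcal L'$ is antidegradable, then $Q(\mathcal L\otimes\mathcal L')\le\frac12\log D$.*

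*Proof.* Consider $n$ uses of both channels, with a purified input and reference system $R$. Let $B,E$ be the output and environment of $\mathcal L^{\otimes n}$, and $B',E'$ those of $\mathcal L'^{\otimes n}$. For every input, $Q(\mathcal L)=0$ gives $S(B)\le S(E)$.

(i) Revealing the Kraus indices $(i_1,\dots,i_n)$ to Bob cannot decrease the coherent information. Conditioned on these indices, the state of $RBEB'$ is pure. Its coherent information is

$$S(BB')-S(E)\le S(B')\le\sum_{t=1}^n\log\operatorname{rank}L_{i_t}.$$

Averaging over the indices and dividing by $n$ proves the claim.

(ii) Antidegradability gives $I(R:EE')\ge I(R:B')$. Hence

$$2I_c=I(R:BB')-I(R:EE')\le I(R:B|B')\le I(RB':B).$$

The system $RB'$ is obtained by a channel from a purification of the input $A^n$ of $\mathcal L^{\otimes n}$. By data processing, the last term is at most $S(A^n)+S(B)-S(E)\le n\log D$. ∎
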